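# A Short Construction of the Invariant Measure for a Loop Group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a simply connected compact Lie group with complexification $G$. We give a short proof of Pickrell's theorem that the formal loop space of $G$ carries a probability measure which is biinvariant under polynomial loops in $K$. The difficulty is to keep the Birkhoff factors of a high temperature Brownian loop from escaping to infinity. We control all of their coefficients at once, by differentiating a single residue along circle subgroups. The argument uses no induction, no Kac-Moody theory and no conditioned Wiener measure.

## §0. General Introduction

### §0.1. The theorem.

Let $K$ be a simply connected compact Lie group, and let $G$ be its complexification. Put $L_{pol}G=G(\mathbb C[z,z^{-1}])$, and let $L_{pol}K$ be the subgroup of loops which map $S^1$ into $K$. The formal loop space is

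$$L_{formal}G=G(\mathbb C((z^{-1})))\times_{L_{pol}G}G(\mathbb C((z))).$$

Polynomial loops act on it from both sides. We will prove the main result of [Pi1], which is (4.3.45) of Part III of that paper.

**(0.1.1) Theorem.** *There is a Borel probability measure $\mu$ on $L_{formal}G$ which is invariant under left and right translation by $L_{pol}K$.*

We do not need to assume that the Lie algebra of $K$ is simple. The uniqueness conjecture, the bundle-valued measures and the infinite classical groups of [Pi1] are not considered here.

### §0.2. Basic intuition.

A generic loop factors as $g=l\,h$, where $h$ is holomorphic inside the circle and $l=1+\xi z^{-1}+\cdots$ is holomorphic outside. Suppose that $g$ is random, with an almost invariant distribution. We must show that each coefficient of $l$ and $h$ is bounded in probability. There are three observations.

(i) The coefficients of $Ad(l^{-1})$ are the derivatives of $\xi$ with respect to left translations. The coefficients of $Ad(h)$ are its derivatives with respect to right translations.

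(ii) Along suitable circle subgroups, $\xi$ is a rational function of bounded degree. Such a function rarely has a large logarithmic derivative. Hence all the coefficients in (i) are $O(1+|\xi|)$ in probability.

(iii) The second coefficient of $Ad(l^{-1})$ has size at least a constant times $|\xi|^2$, because $G$ is semisimple.

Thus $|\xi|^2=O(1+|\xi|)$. This bounds $\xi$, and then (ii) bounds everything else.

### §0.3. Earlier work.

The plan of taking a high temperature limit in Birkhoff coordinates is Pickrell's. It rests on the asymptotic invariance of Wiener measure, due to the Malliavins [MM]. In [Pi1] the unipotent factors are controlled by induction on the height of a root, and the diagonal factor by a separate covering argument; see also [Pi2].

The most direct earlier proof that we know is in [Pi3]. For $SU(2)$ it computes the action of an affine root subgroup and of an outer automorphism on the factors. It then inducts on the degree of a coefficient, and treats the constant factor separately. General groups are handled in later sections of that paper, together with symmetric spaces. Another route is outlined in [Pi4], but it contains conjectural steps. Baverez [Ba] has recently constructed related quasi-invariant measures on a space of holomorphic forms in the disk, for a range of levels which excludes the invariant case.

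The new part of our proof is the tightness argument in §3 and §4.1. Several ingredients are borrowed.

- The Cameron-Martin computation in §2.1 goes back to [AH]. The passage from paths to loops is in the spirit of the cocompactness argument in [Pe].
- Proposition (2.2.1) is a variant of (3.1.1) of Part I of [Pi1].
- The derivative formula in §3.2 is a component of the standard infinitesimal action, as in §1.6 of Part I of [Pi1].
- Bounding a solution of a Riccati type relation by its logarithmic derivative is a familiar device in Nevanlinna theory (see [La]).

No result of [Pi1]–[Pi5], [MM] or [Ba] is used in the proof.

### §0.4. Contents.

In §1 we recall Birkhoff factorization, and in §2 we construct almost invariant random loops. Observations (i) and (ii) are proved in §3. In §4 we prove (iii) and pass to the limit.

## §1. Formal Loops and Factorization

### §1.1. The top stratum.

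Fix a faithful representation, so that $K\subset SU(N)$ and $G\subset SL(N,\mathbb C)$. The Lie algebras are $\mathfrak k\subset\mathfrak g$; they are semisimple. Let $M$ be the space of $N\times N$ matrices, with the Hilbert-Schmidt norm $|\cdot|$. The letter $C$ denotes various constants which depend only on $K$ and this representation.

The top stratum of $L_{formal}G$ is the open coordinate chart

$$\Sigma=\{(l,h):\ l\in G(\mathbb C[[z^{-1}]]),\ l(\infty)=1,\ h\in G(\mathbb C[[z]])\}.$$

It has the topology of coefficientwise convergence. It is closed in a countable product of copies of $M$, and so it is a Polish space.

Suppose that $\gamma,\delta\in L_{pol}G$. By the definition of the formal loop space, two points of $\Sigma$ satisfy $\gamma\cdot(l,h)\cdot\delta=(\tilde l,\tilde h)$ if and only if

$$\tilde l^{-1}\gamma\, l=\tilde h\,\delta^{-1}h^{-1}. \tag{1.1.1}$$

This is an equality of coefficients. The powers of $z$ are bounded above on the left and below on the right, so it forces both sides to belong to $L_{pol}G$. Each coefficient of (1.1.1) is a polynomial equation in finitely many coordinates. Therefore (1.1.1) defines a closed subset of $\Sigma\times\Sigma$.

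### §1.2. Hölder loops.

For a continuous loop $g:S^1\to GL(N,\mathbb C)$, let $A(g)$ be its Toeplitz operator. This is the compression of multiplication by $g$ to the Hardy space $H^2(S^1,\mathbb C^N)$. We use two classical facts.

**(1.2.1)** The operator $A(g)$ is Fredholm. If $g$ is Hölder continuous and $A(g)$ is invertible, then $g=lh$, where $l$ and $h$ are continuous $GL(N,\mathbb C)$-valued functions on $\{|z|\ge1\}\cup\{\infty\}$ and $\{|z|\le1\}$ respectively, holomorphic in the interiors, with $l(\infty)=1$. See [CG].

**(1.2.2)** An entire family of Fredholm operators which is invertible at one point is invertible outside a discrete subset of $\mathbb C$. See Chapter XI of [GGK].

Let $\mathcal L$ be the group of loops in $K$ which are Hölder continuous of exponent $1/3$. We give it the Borel structure of the uniform topology. Put

$$\Omega=\{g\in\mathcal L: A(g)\text{ is invertible}\}.$$

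For $g\in\Omega$ the factors in (1.2.1) take values in $G$. Indeed, by Chevalley's theorem $G$ is the stabilizer of a line in a rational representation of $GL(N,\mathbb C)$. Since $G$ has no nontrivial characters, it is the stabilizer of a vector $v$. On $S^1$ we have $l^{-1}v=hv$, so both sides equal the constant $v$, by Liouville's theorem.

Taking Taylor series gives a map

$$u:\Omega\to\Sigma,\qquad u(g)=(l,h).$$

The columns of $h^{-1}$ are obtained by applying $A(g)^{-1}$ to the constant basis vectors. Hence the factors are unique and $u$ is Borel. We use $u$ to regard functions on $\Sigma$ as functions on $\Omega$.

If $\gamma,\delta\in L_{pol}K$, and both $g$ and $\gamma g\delta$ belong to $\Omega$, then their factors satisfy (1.1.1) on $S^1$, and hence coefficientwise. Thus

$$u(\gamma g\delta)=\gamma\cdot u(g)\cdot\delta. \tag{1.2.3}$$

## §2. Almost Invariant Measures

### §2.1. Closing up a Brownian path.

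**(2.1.1) Proposition.** *There are probability measures $\nu_T$ on $\mathcal L$, $T=1,2,\dots$, with the following property. For all smooth loops $\gamma,\delta$ in $K$, the image of $\nu_T$ under $g\mapsto\gamma g\delta$ is equivalent to $\nu_T$, and its total variation distance from $\nu_T$ tends to zero as $T\to\infty$.*

*Proof.* Let $W$ be a standard Brownian motion in $\mathfrak k$. Solve the Stratonovich equation

$$dx=\sqrt T\,dW\circ x,\qquad 0\le\theta\le2\pi,$$

with $x(0)$ Haar distributed and independent of $W$ (see [IW]). The solution is a path in $K$ which is almost surely Hölder of exponent $1/3$.

The path $\gamma x$ solves the same equation, driven by

$$d\tilde W=Ad(\gamma)\,dW+T^{-1/2}\gamma'\gamma^{-1}d\theta .$$

Its initial value is Haar distributed and independent of $\tilde W$. Since $Ad(\gamma)$ is deterministic and orthogonal, $\int Ad(\gamma)dW$ is a standard Brownian motion. So the law of $\tilde W$ is Wiener measure shifted by a Cameron-Martin vector of norm $s=T^{-1/2}\|\gamma'\|_{L^2}$. By the Cameron-Martin theorem this law has density $e^{sZ-s^2/2}$, where $Z$ is standard normal. The density is positive, and it tends to $1$ in $L^1$ as $s\to0$. Hence the laws of $\gamma x$ and $x$ are equivalent, and their distance tends to zero.

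Fix a Borel right inverse $\log:K\to\mathfrak k$ of the exponential map, and close the path by setting

$$c(e^{i\theta})=x(\theta)\exp\Big(-\frac{\theta}{2\pi}\log\big(x(0)^{-1}x(2\pi)\big)\Big).$$

Then $c\in\mathcal L$. Because $\gamma$ is a loop, replacing $x$ by $\gamma x$ does not change $x(0)^{-1}x(2\pi)$, so it replaces $c$ by $\gamma c$. The law of $c$ therefore has the required properties for left translations.

Let $\nu_T$ be the law of $c_1c_2^{-1}$, where $c_1,c_2$ are independent copies of $c$. The proposition follows from $\gamma c_1c_2^{-1}\delta=(\gamma c_1)(\delta^{-1}c_2)^{-1}$. //

### §2.2. Almost every loop factors.

**(2.2.1) Proposition.** $\nu_T(\Omega)=1$.

*Proof.* Let $\alpha$ be a smooth loop in $\mathfrak k$. For $g\in\Omega$, (1.2.2) shows that $e^{t\alpha}g\in\Omega$ for all but countably many real $t$. By Fubini's theorem and quasi-invariance, the set

$$S=\{t\in\mathbb R:\ \nu_T(e^{t\alpha}\Omega\setminus\Omega)=0\}$$

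has full Lebesgue measure. Quasi-invariance also gives $S+S\subset S$. Hence $S=\mathbb R$.

Since $K$ is simply connected, its smooth loop group is connected, and so it is generated by the loops $e^{\alpha}$. It follows that $\nu_T(\gamma\Omega\setminus\Omega)=0$ for every smooth loop $\gamma$ in $K$.

Finally, $\Omega$ contains every $g\in\mathcal L$ with $\sup|g-1|<1$, because then $\|A(g)-1\|<1$. So countably many of the sets $\gamma\Omega$ cover $\mathcal L$. //

## §3. The Residue and its Derivatives

### §3.1. Circle subgroups.

For $(l,h)\in\Sigma$ write

$$l=1+\xi z^{-1}+\cdots,\qquad Ad(l^{-1})=\sum_{n\ge0}a_nz^{-n},\qquad Ad(h)=\sum_{n\ge0}b_nz^n,$$

where $\xi\in\mathfrak g$ and $a_n,b_n\in End(\mathfrak g)$. Let $Res$ denote the coefficient of $z^{-1}$. For $\alpha,\beta\in\mathfrak g[z,z^{-1}]$ define a $\mathfrak g$-valued function on $\Sigma$ by

$$D_{\alpha,\beta}=Res\big(Ad(l^{-1})\alpha+Ad(h)\beta\big).$$

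This is complex linear in $(\alpha,\beta)$, and for $X\in\mathfrak g$,

$$D_{Xz^{n-1},\,0}=a_nX,\qquad D_{0,\,Xz^{-n-1}}=b_nX. \tag{3.1.1}$$

Call $X\in\mathfrak g$ *standard* if it is the image of $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ under a homomorphism $sl(2,\mathbb C)\to\mathfrak g$ which commutes with the adjoint $*$. If $X$ is standard, then so is $iX$. The span of the standard elements is $Ad(K)$-invariant, hence an ideal, and it contains the root spaces of a maximal torus of $K$. So the standard elements span $\mathfrak g$.

For standard $X$ and $k\in\mathbb Z$, put

$$\alpha_X=Xz^k-X^*z^{-k},\qquad\text{so that}\qquad Xz^k=\tfrac12(\alpha_X-i\alpha_{iX}). \tag{3.1.2}$$

For $|z|=1$, $\alpha_X(z)$ is the image of an element of $su(2)$ with eigenvalues $\pm i$. It therefore lies in $\mathfrak k$, and its eigenvalues are of the form $ij$ with $j\in\mathbb Z$, $|j|<N$. Lagrange interpolation gives polynomials $P_j$ of degree less than $2N$ such that

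$$e^{t\alpha_X}=\sum_{|j|<N}e^{ijt}P_j(\alpha_X). \tag{3.1.3}$$

Thus $e^{t\alpha_X}$ is a circle subgroup of $L_{pol}K$. It has degree at most $2N|k|$ in $z^{\pm1}$, and degree less than $N$ in $e^{\pm it}$.

### §3.2. The residue along a circle.

In this subsection $(\alpha,\beta)$ is either $(\alpha_X,0)$ or $(0,\alpha_X)$, and

$$\phi_t(g)=e^{t\alpha}g\,e^{t\beta},\qquad t\in\mathbb R/2\pi\mathbb Z.$$

**(3.2.1) Lemma.** *Suppose that $g\in\Omega$. There is a matrix $F$ of rational functions, each of degree at most $C(1+|k|)$, such that for all but finitely many $t$ we have $\phi_tg\in\Omega$ and*

$$\xi(\phi_tg)=F(e^{it}),\qquad D_{\alpha,\beta}(\phi_tg)=\frac d{dt}F(e^{it}).$$

*Proof.* By (1.2.2), $\phi_tg\in\Omega$ for all but finitely many $t$. For these $t$ write $u(\phi_tg)=(l_t,h_t)$, with $(l_0,h_0)=(l,h)$. By (1.2.3) we can define

$$m_t=l_t^{-1}e^{t\alpha}l=h_te^{-t\beta}h^{-1}. \tag{3.2.2}$$

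The two expressions show that $m_t$ involves only the powers $z^j$ with $|j|\le d=2N|k|$. It is thus described by $q=(2d+1)N^2$ numbers. These satisfy

$$m_t\,l^{-1}e^{-t\alpha}\in1+z^{-1}M[[z^{-1}]],\qquad m_t\,h\,e^{t\beta}\in M[[z]].$$

This is a system of linear equations in $q$ unknowns. By (3.1.3) its coefficients are trigonometric polynomials in $t$ of degree less than $N$.

At $t=0$ the system has only the solution $m=1$. Indeed, the first condition forces $m\in1+z^{-1}M[z^{-1}]$, and the second forces $m\in M[z]$. Hence some $q$ of the equations have a determinant which is nonzero at $t=0$, and therefore for all but finitely many $t$. Solve these by Cramer's rule. Then the entries of

$$\xi(\phi_tg)=-Res\,(m_t\,l^{-1}e^{-t\alpha})$$

are ratios of trigonometric polynomials of degree at most $(q+1)N$. This defines $F$.

Cramer's rule also shows that $m_t$ is differentiable at $t=0$. By (3.2.2), so are the coefficients of $l_t$ and $h_t$. Differentiating (3.2.2) at $t=0$ gives

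$$-l^{-1}\dot l+Ad(l^{-1})\alpha=\dot hh^{-1}-Ad(h)\beta .$$

Here $Res(l^{-1}\dot l)=\dot\xi$ and $Res(\dot hh^{-1})=0$. So $\dot\xi=D_{\alpha,\beta}(g)$. For other values of $t$, apply this to $\phi_tg$ in place of $g$. //

### §3.3. The basic estimate.

**(3.3.1) Lemma.** *If $f$ is a rational function of degree at most $r$, and $R>0$, then the set of $t$ with $|\frac d{dt}f(e^{it})|>R\,|f(e^{it})|$ has normalized Lebesgue measure at most $4r^2/R$.*

*Proof.* We can assume that $f$ is not constant. Let $w_j$ run over its finite zeros and poles, with multiplicity; there are at most $2r$ of them. Then

$$\Big|\frac d{dt}f(e^{it})\Big|\le|f(e^{it})|\sum_j\frac1{|e^{it}-w_j|}.$$

So on the set in question, $e^{it}$ is within $2r/R$ of some $w_j$. A disk of radius $\rho$ meets $S^1$ in a set of normalized measure at most $\rho$. //

**(3.3.2) Proposition.** *For all $n\ge0$ and $R>0$,*

$$\limsup_{T\to\infty}\ \nu_T\big\{|a_n|+|b_n|>R\,(1+|\xi|)\big\}\le\frac{C(n+1)^2}{R}.$$

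*Proof.* Take $(\alpha,\beta)$ and $\phi_t$ as in §3.2, and put

$$E=\{g\in\Omega:\ |D_{\alpha,\beta}(g)|>R\,(1+|\xi(g)|)\}.$$

Fix $g\in\Omega$ and let $F$ be as in (3.2.1). Apart from finitely many $t$, if $\phi_tg\in E$, then some entry of $F$ satisfies the inequality in (3.3.1). So the set of such $t$ has measure at most $C(1+|k|)^2/R$. Integrating over $g$ and using (2.2.1), we obtain

$$\frac1{2\pi}\int_0^{2\pi}\nu_T(\phi_t^{-1}E)\,dt\le\frac{C(1+|k|)^2}R .$$

By (2.1.1) and dominated convergence, the left side differs from $\nu_T(E)$ by a quantity which tends to zero. So the same bound holds for $\limsup\nu_T(E)$.

Now let $X$ run over a fixed basis of $\mathfrak g$ consisting of standard elements. By (3.1.1) and (3.1.2), each of $a_nX$ and $b_nX$ is a combination of two such functions $D_{\alpha,\beta}$, with coefficients of modulus $1/2$ and with $|k|\le n+1$. The proposition follows by a union bound. //

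## §4. Existence of the Invariant Measure

### §4.1. Tightness.

Call a Borel function $f$ on $\Sigma$, with values in a finite dimensional space, *tight* if

$$\lim_{R\to\infty}\limsup_{T\to\infty}\nu_T\{|f|>R\}=0.$$

Since $T$ runs over the positive integers, this is equivalent to the same condition with $\sup_T$ in place of $\limsup_T$. A polynomial in tight functions is tight. By (3.3.2), the functions $a_n/(1+|\xi|)$ and $b_n/(1+|\xi|)$ are tight.

**(4.1.1) Lemma.** *On $\Sigma$ we have $|\xi|^2\le C|a_2|$.*

*Proof.* Let $\tau$ denote transpose with respect to the Killing form. Since $Ad(l^{-1})$ preserves this form,

$$\Big(\sum a_n^\tau z^{-n}\Big)\Big(\sum a_nz^{-n}\Big)=1.$$

We have $a_0=1$ and $a_1=-ad\,\xi=-a_1^\tau$. So the coefficient of $z^{-2}$ gives

$$(ad\,\xi)^2=a_2+a_2^\tau .$$

Next, $(ad\,\xi)^2\ne0$ whenever $\xi\neq0$. Otherwise $\xi$ would be a nonzero nilpotent element of a semisimple Lie algebra. The Jacobson-Morozov theorem would then provide $Y$ with $(ad\,\xi)^2Y=-2\xi$, a contradiction. By homogeneity and compactness of the unit sphere, $|\xi|^2\le C|(ad\,\xi)^2|$. //

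**(4.1.2) Proposition.** *The measures $u_*\nu_T$ form a tight sequence on $\Sigma$.*

*Proof.* By (4.1.1), $|\xi|^2\le Q\,(1+|\xi|)$, where $Q=C|a_2|/(1+|\xi|)$ is tight. This inequality implies $|\xi|\le1+Q$. Hence $\xi$ is tight, and therefore so are all the $a_n$ and $b_n$.

It remains to remove $Ad$. The map $Ad:G\to End(\mathfrak g)$ is proper, because it has finite kernel and its image is closed in $SL(\mathfrak g)$. So $h(0)$ and $b_0^{-1}$ are tight. Write

$$h=h(0)\exp y,\quad y\in z\,\mathfrak g[[z]],\qquad\text{so that}\qquad ad\,y=\log\big(b_0^{-1}Ad(h)\big). \tag{4.1.3}$$

Since $ad$ is injective, each coefficient of $y$ is a polynomial in $b_0^{-1}$ and finitely many $b_n$. So the coefficients of $h$ are tight. The same argument applies to $l^{-1}$, and hence to $l$.

Given $\epsilon>0$, enumerate the coefficients of $l$ and $h$. Choose a bound for the $j$th coefficient which fails with probability at most $2^{-j}\epsilon$ for every $T$. Together these bounds define a compact subset of $\Sigma$ of probability at least $1-\epsilon$. //

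### §4.2. Passage to the limit.

*Proof of (0.1.1).* By (4.1.2) and Prohorov's theorem, a subsequence of $u_*\nu_T$ converges weakly to a probability measure $\mu$ on $\Sigma$. We regard $\mu$ as a measure on $L_{formal}G$.

Fix $\gamma,\delta\in L_{pol}K$, and let $g$ have law $\nu_T$. By (2.1.1) and (2.2.1), the pair

$$\big(u(g),\,u(\gamma g\delta)\big)\in\Sigma\times\Sigma$$

is almost surely defined. Along our subsequence both of its marginals converge to $\mu$, by (2.1.1). So the joint laws are tight, and a further subsequence converges to the law of a pair $(U,\tilde U)$ with both marginals equal to $\mu$.

By (1.2.3), all the joint laws are carried by the closed set (1.1.1). Hence so is the limit, which means that $\tilde U=\gamma\cdot U\cdot\delta$ almost surely. Thus translation by $(\gamma,\delta)$ maps $\mu$ to $\mu$. //

### §4.3. The support.

The existence of a biinvariant measure on the smaller space of hyperfunction loops is recorded in [Pi5]. Our estimate gives this as well.

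**(4.3.1) Corollary.** *For $\mu$-almost every $(l,h)$ we have $|a_n|+|b_n|=O(n^4)$, and the series $l$ and $h$ converge in $|z|>1$ and $|z|<1$, respectively.*

*Proof.* The set in (3.3.2) is open in $\Sigma$, so the bound there holds for $\mu$. Take $R=(n+1)^4$ and apply the Borel-Cantelli lemma. This proves the first assertion.

It follows that $Ad(h)$ converges in the unit disk. Its values have determinant one and preserve the bracket, so by connectedness they lie in $Ad(G)$. Lift this map through the covering $G\to Ad(G)$, with value $h(0)$ at the origin. By (4.1.3) the lift has Taylor series $h$. The argument for $l$ is the same. //

**(4.3.2) Remark.** We used nothing about $\nu_T$ beyond the statement of (2.1.1). So any sequence of measures with those properties is tight on $\Sigma$, and all of its limit points are biinvariant.
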